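\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\defn}[1]{{\textit{\textbf{\boldmath #1}}}}
\newcommand{\RC}{\textbf{Reduce-Crowd}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\title{Bamboo Trimming with Travel:\\ Tight Backlog Bounds in Every Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ bamboo stand at the points of a metric space of diameter $D$. An adversary chooses their growth rates, which may change over time but sum to at most $1$. A gardener travels at unit speed and cuts the bamboo that she visits, trying to minimize the backlog, which is the greatest height ever reached. This is the minimum backlog problem, a common extension of bamboo trimming and the cup flushing game.

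The optimal backlog is known to be $\Theta(D\log n)$ when all distances are equal, and $\Theta(D)$ in the Euclidean plane. We determine it, up to an absolute constant factor, for \emph{every} finite metric space: it is Talagrand's generic chaining functional $\gamma_1$. The bound is achieved by a simple deterministic polynomial-time algorithm, which we call \RC.

The same functional describes what happens against weaker adversaries. Let $\Gamma(s)$ be the largest value of $\gamma_1$ on a subset of at most $s$ points. If the bamboo have known maximum growth rates that sum to $\Lambda$, then the optimal backlog, in the worst case over these maxima, is $\Theta(\Gamma(\Lambda))$. If the adversary is oblivious and the game lasts for time $TD$, then the optimal randomized backlog is $\Theta(\Gamma(\log T))$.
\end{abstract}

\section{Introduction}

In the \defn{cup flushing game}, a filler repeatedly divides one unit of water among $n$ cups, and an opponent answers each time by emptying one cup. The backlog is the most water that a cup ever holds. Dietz and Sleator \cite{DS87} showed that \textbf{Reduce-Max}, which always chooses a fullest cup, has backlog $O(\log n)$, and that this order is optimal. The game and its relatives have since become standard tools in deamortization and fair scheduling \cite{DR91,Adler03,BFK19}.

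When the filler must use the same rates forever, the game is known as \defn{bamboo trimming} \cite{Gas24}, and the logarithm disappears. The optimal worst-case backlog is then $2$. J.~Kuszmaul \cite{Kus22} showed that a simple deadline rule attains this value, and that \textbf{Reduce-Max} stays below $4$, improving the bound of $9$ in \cite{Bilo22}. It is now known that \textbf{Reduce-Max} does not attain $2$ \cite{JK26}.

All of these results assume that every cut takes the same amount of time. This fails for a robot that collects data from sensors, or for a machine that needs a setup period between jobs. Travel times were added to the fixed-rate game by G\k{a}sieniec et al.\ \cite{Gas24}, and to the variable-rate game by Bender, Fekete, Kr\"oller, Liberatore, Mitchell, Polishchuk, and Suomela \cite{MBP}. The latter game, called the \defn{minimum backlog problem}, is the subject of this paper.

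We use the following formulation. There is a bamboo, initially of height $0$, at each point of a metric space $(X,d)$ with $n\ge2$ points and diameter $D$. Time is continuous. The \defn{filler} grows the bamboo at nonnegative rates that sum to at most $1$, and he may change the rates in response to past cuts. The \defn{gardener} sees the heights and cuts bamboo to height $0$. Cuts are instantaneous, but a cut at $x$ and a cut at $y$ must be at least $d(x,y)$ time apart. The \defn{backlog} is the supremum of the heights over all time. We write $B(X)$ for the infimum of the backlogs that the gardener can guarantee. Logarithms are to base $2$.

\subsection{The search for the optimal backlog with travel}

Two general bounds on $B(X)$ are given in \cite{MBP}. Walking repeatedly to the tallest bamboo gives $B(X)=O(D\log n)$. In the other direction, suppose that $X$ contains $s$ points at pairwise distance at least $r$. By growing the uncut ones evenly, the filler forces backlog $\Omega(r\log s)$. These bounds can differ by a factor of $\log n$. The main result of \cite{MBP} (see also \cite{PS08}) closes the gap in the Euclidean plane, where $B(X)=\Theta(D)$.

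The planar algorithm runs one routine for each time scale, and gives the routines geometrically decreasing shares of the gardener's time. It can afford to do so because the length per point of a tour through $s$ planar points decreases polynomially in $s$. In a general metric, many scales can matter equally. This raises two questions. Can the gardener defend all of the scales without dividing her speed among them? And can the filler add up his gains from different scales, even though a single cut erases everything that he has invested in a bamboo?

\subsection{Our Results}

We answer both questions positively, and the resulting bounds match.

A \defn{hierarchy} $\mathcal P$ is a sequence of partitions $P_0,P_1,\ldots$ of $X$, each refining the one before, in which $P_j$ has at most $2^j$ cells. We write $P_j(x)$ for the cell of $P_j$ that contains $x$, and define
\[
\cost(\mathcal P)=\max_{x\in X}\sum_{j\ge0}\diam P_j(x),
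\qquad
\gamma(X)=\min_{\mathcal P}\cost(\mathcal P).
\]
Our main result (Theorems \ref{thm:upper} and \ref{thm:lower}) is that every finite metric space satisfies
\[
\frac{\gamma(X)}{4240}\ \le\ B(X)\ \le\ 76\,\gamma(X).
\]
We have not tried to optimize the constants.

The upper bound comes from an algorithm that we call \RC. It looks for a cell holding enough tall bamboo to be worth a trip, and it prefers coarse cells to fine ones. A suitable hierarchy can be found in polynomial time. Thus, on every metric space, \RC{} is within an absolute constant factor of the best strategy for that particular space.

The characterization recovers the known results for equal distances and for the plane, and it is easy to evaluate elsewhere (Corollary \ref{cor:examples}). The backlog is $O(mD)$ in every $m$-dimensional normed space, and this dependence on $m$ is optimal. It is $\Theta(\log^2 n)$ on the hypercube graph. There are also spaces where it is $\Theta(\log\log n)$, while the two general bounds above give only $\Omega(1)$ and $O(\log n)$.

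Our other two results concern weaker fillers. For $s\ge2$, let
\[
\Gamma(s)=\max\{\gamma(S): S\subseteq X,\ 1\le |S|\le s\}.
\]
Suppose first that each bamboo has a known maximum growth rate, and that these maxima sum to at most $\Lambda$. Then backlog $O(\Gamma(\Lambda))$ is achievable, and on every metric space there are maxima for which this is optimal (Theorem \ref{thm:caps}). This interpolates between bamboo trimming and the unrestricted game. Suppose instead that the filler must fix the growth in advance, and that the game lasts for time $TD$. Then the optimal randomized backlog is $\Theta(\Gamma(\log T))$ (Theorem \ref{thm:random}).

Our upper bounds remain valid if the gardener cuts additional bamboo along her way, and our lower bounds use only the minimum time between cuts. The results therefore cover the geometric game of \cite{MBP}, in which the gardener moves freely in an ambient space. They also cover its discrete game on undirected graphs: there, cuts occur only at integer times, so a discrete filler can simulate a continuous one. We do not treat directed graphs.

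\subsection{The Relationship to Generic Chaining}

Talagrand's functional $\gamma_\alpha(X)$ is the infimum of $\max_x\sum_{m\ge0}2^{m/\alpha}\diam A_m(x)$ over nested partitions with $|A_0|=1$ and $|A_m|\le2^{2^m}$ \cite{TalBook}. His majorizing measure theorem \cite{Tal87} says that $\gamma_2$ gives the expected supremum of a Gaussian process, up to a constant factor. Ding, Lee, and Peres \cite{DLP12} used it to characterize cover times of graphs.

Our $\gamma(X)$ is within a factor of $2$ of $\gamma_1(X)$. In one direction, take $A_m=P_{2^m}$ for $m\ge1$. In the other, take $P_j=A_m$ for $2^m\le j<2^{m+1}$. Our main result thus identifies $\gamma_1$ with the value of a deterministic scheduling game.

From chaining we borrow the duality between partitions and trees of separated sets, which is due to Talagrand \cite{Tal87,Tal92}; see also \cite{GZ03}. Algorithmic versions appear in \cite{DLP12,BDOS21}. Lemma \ref{lem:dual} is a form of this known duality, and we prove it to keep the paper self-contained. Our contribution is to turn partitions into strategies for the gardener, and trees into strategies for the filler, with only a constant loss in each case.

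\section{Reduce-Crowd}

This section gives the upper bound.

\begin{theorem}\label{thm:upper}
Given a hierarchy $\mathcal P$, \RC{} keeps the backlog at most $20\cost(\mathcal P)+56D$. In particular, $B(X)\le76\,\gamma(X)$.
\end{theorem}

By rescaling distances, times, and heights together, we may assume that $D=1$. We describe the algorithm with adjustable weights, so that we can reuse it in Sections \ref{sec:caps} and \ref{sec:random}.

Each bamboo $x$ has a \defn{last level} $b(x)\ge0$ and \defn{weights} $\delta_j(x)$. We require that $\delta_0(x)=1$, that $\delta_j(x)=0$ for $j>b(x)$, and that
\begin{equation}\label{eq:weights}
\diam P_j(x)\le\delta_j(x)\le1
\quad\text{and}\quad
\delta_{j-1}(x)\le2\delta_j(x)
\qquad\text{for }1\le j\le b(x).
\end{equation}
The weights determine thresholds
\[
\theta_j(x)=10\sum_{i\ge j}\delta_i(x).
\]
We say that $x$ is \defn{tall at level $j$} if $j\le b(x)$ and the height of $x$ is at least $\theta_j(x)$. A cell of $P_j$ is \defn{crowded} if its bamboo that are tall at level $j$ have total $\delta_j$-weight at least $1$.

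\paragraph{The algorithm.}
\RC{} divides time into \defn{rounds} of length $2$, and looks at the heights only at the start of a round.
\begin{itemize}
\item If some cell is crowded, it chooses a crowded cell of the smallest possible level $j$. It lists bamboo $x_1,\ldots,x_q$ of that cell that are tall at level $j$, stopping as soon as their total $\delta_j$-weight is at least $1$. It then cuts them in this order.
\item If no cell is crowded, it cuts a tallest bamboo.
\end{itemize}
Each trip fits in its round. Reaching $x_1$ takes time at most $1$, and the rest of the trip takes time at most $\sum_{i<q}\delta_j(x_i)<1$, by \eqref{eq:weights}.

Call a round \defn{$j$-busy} if some cell of level at most $j$ is crowded at its start. The next lemma shows that $j$-busy rounds cannot continue for long.

\begin{lemma}\label{lem:busy}
Suppose that the following holds at the start of each of the first $N$ rounds:
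\begin{equation}\label{eq:few}
\text{for every $j$, at most $2^j$ bamboo of positive height have last level $j$.}
\end{equation}
Then for every $j\ge0$ and $t\le N$, there is a round $s$ with $t-27\cdot2^j\le s\le t$ that is not $j$-busy.
\end{lemma}

\begin{proof}
Let $h_t(x)$ be the height of $x$ at the start of round $t$. Define the \defn{excess} at level $j$, and its maximum, by
\[
E_j(t)=\sum_{x\in X}\max\bigl(0,\,h_t(x)-\theta_j(x)\bigr),
\qquad
M_j=\max_{t\le N}E_j(t).
\]
During a round, growth adds at most $2$ to each excess. A bamboo that is cut during the round loses all of the excess that it had at the start. We consider the two kinds of round $t\le N$ separately.

\paragraph{Case 1: Round \boldmath$t$ is $j$-busy.}
The algorithm chooses a cell of some level $i\le j$. Each listed bamboo $x$ satisfies
\[
h_t(x)\ge\theta_i(x)\ge\theta_{j+1}(x)+10\delta_i(x).
\]
Together, the listed bamboo therefore contribute at least $10$ to $E_{j+1}(t)$. All of them are cut, so
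\begin{equation}\label{eq:drain}
E_{j+1}(t+1)\le E_{j+1}(t)-8.
\end{equation}

\paragraph{Case 2: Round \boldmath$t$ is not $j$-busy.}
No bamboo is tall at level $0$, since a single one would make $X$ crowded. Consider a bamboo $x$ with $h_t(x)>\theta_j(x)$, and let $i\in\{1,\ldots,j\}$ be the least index with $h_t(x)\ge\theta_i(x)$. Then
\[
h_t(x)-\theta_j(x)\le\theta_{i-1}(x)-\theta_j(x)=10\sum_{\ell=i}^{j}\delta_{\ell-1}(x).
\]
We sum this bound over $x$, grouping the terms as follows.

If $\ell\le b(x)$, then $x$ is tall at level $\ell$, and $\delta_{\ell-1}(x)\le2\delta_\ell(x)$. Since no cell of $P_\ell$ is crowded, the bamboo that are tall at level $\ell$ have total $\delta_\ell$-weight less than $2^\ell$.

If $\ell=b(x)+1$, then $\delta_{\ell-1}(x)\le1$. This requires $b(x)<j$, so by \eqref{eq:few} it happens for fewer than $2^j$ bamboo. The terms with $\ell>b(x)+1$ vanish. Hence
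\begin{equation}\label{eq:quiet}
E_j(t)\le20\sum_{\ell=1}^j2^\ell+10\cdot2^j\le50\cdot2^j.
\end{equation}

\medskip
We now combine the two cases. Given $t\le N$, let $s\le t$ be the last round that is not $j$-busy. Such a round exists, because nothing is tall in round $1$. If $s<t$, then we may apply \eqref{eq:drain} to rounds $s+1,\ldots,t-1$. Since $E_{j+1}(t)\ge0$, this gives
\begin{equation}\label{eq:length}
t-s\le1+M_{j+1}/8,
\end{equation}
which also holds if $s=t$. By \eqref{eq:quiet}, we have $E_j(t)\le50\cdot2^j+2(t-s)$. Therefore
\[
M_j\le52\cdot2^j+M_{j+1}/4.
\]
All of the $M_j$ are at most $2N$, so we can iterate this inequality and pass to the limit:
\[
M_j\le52\sum_{i\ge0}\frac{2^{j+i}}{4^i}=104\cdot2^j.
\]
Substituting into \eqref{eq:length} gives $t-s\le1+26\cdot2^j\le27\cdot2^j$.
\end{proof}

We will use the lemma in the following form. Suppose that $\delta_a(x)=1$ and that $x$ never grows at a rate above $c$. At the start of a round that is not $a$-busy, the height of $x$ is below $\theta_a(x)$. Every moment of the first $N$ rounds comes at most $2(27\cdot2^a+1)\le56\cdot2^a$ time after such a start. Thus, throughout these rounds,
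\begin{equation}\label{eq:height}
\text{the height of $x$ is at most }\ \theta_a(x)+56\cdot2^a c.
\end{equation}

It remains to choose the weights. Define
\[
\varepsilon_j(x)=\max_{0\le i\le j}2^{i-j}\diam P_i(x),
\qquad
\cost_K(\mathcal P)=\max_x\sum_{j=0}^K\diam P_j(x).
\]
We have $\varepsilon_0(x)=1$, and the numbers $\varepsilon_j(x)$ satisfy the inequalities in \eqref{eq:weights} for all $j\ge1$. Bounding the maximum by a sum gives
\begin{equation}\label{eq:eps}
\sum_{j=0}^K\varepsilon_j(x)\le2\cost_K(\mathcal P).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $b(x)=\lceil\log n\rceil$, and $\delta_j(x)=\varepsilon_j(x)$ for $j\le b(x)$. Condition \eqref{eq:few} always holds, since there are only $n$ bamboo. By \eqref{eq:eps}, we have $\theta_0(x)\le20\cost(\mathcal P)$. Now apply \eqref{eq:height} with $a=0$ and $c=1$. The last assertion of the theorem follows from $\gamma(X)\ge\diam P_0(x)=D$.
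\end{proof}

\section{Tournament Strategy}

We next show that no gardener can improve on \RC{} by more than a constant factor.

\begin{theorem}\label{thm:lower}
Every finite metric space satisfies $B(X)\ge\gamma(X)/4240$. Moreover, a hierarchy of cost $O(\gamma(X))$ can be computed in deterministic polynomial time.
\end{theorem}

A \defn{separated tree} $\mathcal T$ is a rooted tree whose leaves are distinct points of $X$, and in which each internal node $v$ has two children and a label $\sigma(v)>0$. We require two properties:
\begin{itemize}
\item leaves below different children of $v$ are at distance at least $\sigma(v)$;
\item labels do not increase along any path away from the root.
\end{itemize}
Let $L_j$ be the sum of the labels at depth $j$, where the root has depth $0$. The \defn{value} of the tree is
\[
\val(\mathcal T)=\sum_{j\ge0}2^{-j}L_j.
\]

The \textbf{Tournament Strategy} for the filler has one stage for each depth, starting with the deepest internal nodes and ending with the root. At the start of stage $j$, each internal node $v$ of depth $j$ selects a tallest bamboo $x_v$ among the leaves below it, breaking ties in a fixed order. The stage lasts for time $L_j/4$, during which $x_v$ grows at rate $\sigma(v)/L_j$. Thus $x_v$ receives growth $\sigma(v)/4$.

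When the gardener cuts a selected bamboo, the filler can fall back on a bamboo from the other child of the same node. For this reason, the losses can be charged to the nodes one at a time.

\begin{lemma}\label{lem:tournament}
From any initial heights, and against any gardener, the \textbf{Tournament Strategy} ends with a bamboo of height at least $\val(\mathcal T)/8-D/2$.
\end{lemma}

\begin{proof}
Call an internal node $v$ \defn{spoiled} if $x_v$ is cut at any time from the start of the stage of $v$ to the end of the last stage. Set $W(v)=0$ if $v$ is a leaf. If $v$ has children $v_0$ and $v_1$, set
\[
W(v)=\frac{W(v_0)+W(v_1)}2+
\begin{cases}
0&\text{if $v$ is spoiled,}\\
\sigma(v)/4&\text{otherwise.}
\end{cases}
\]

\begin{claim}\label{clm:fallback}
At every time from the end of the stage of $v$ to the end of the last stage, some bamboo below $v$ has height at least $W(v)$.
\end{claim}

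\begin{proof}
We argue upward from the leaves, for which the bound holds at all times. By induction, at every time from the start of the stage of $v$ onward, some bamboo below $v$ has height at least $\max(W(v_0),W(v_1))$. If $v$ is spoiled, this is already enough. Otherwise, $x_v$ has at least this height when it is selected, then gains $\sigma(v)/4$, and is not cut afterward.
\end{proof}

\begin{claim}\label{clm:spoiled}
The labels of the spoiled nodes of depth $j$ sum to at most $D+\frac14\sum_{i\le j}L_i$.
\end{claim}

\begin{proof}
List these nodes as $u_1,\ldots,u_q$, in the order in which they are spoiled. For $i\ge2$, the lowest common ancestor of $u_{i-1}$ and $u_i$ has label at least $\sigma(u_i)$. The cuts that spoil these two nodes are therefore at least $\sigma(u_i)$ time apart. All of the cuts occur during stages $j,\ldots,0$, whose total length is $\frac14\sum_{i\le j}L_i$. Finally, $\sigma(u_1)\le D$.
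\end{proof}

Apply Claim \ref{clm:fallback} to the root, expand the definition of $W$, and use Claim \ref{clm:spoiled}. The final height of the tallest bamboo is at least
\[
\frac14\sum_{j\ge0}2^{-j}\Bigl(L_j-D-\frac14\sum_{i\le j}L_i\Bigr)
=\frac14\Bigl(\val(\mathcal T)-2D-\frac{\val(\mathcal T)}2\Bigr)
=\frac{\val(\mathcal T)}8-\frac D2.\qedhere
\]
\end{proof}

The filler can also force backlog $D/2$. He grows two bamboo at distance $D$ at rate $1/2$ each for time $D$, and the gardener cannot cut both of them in the interior of this interval. Averaging the two lower bounds gives
\begin{equation}\label{eq:treebound}
B(X)\ge\val(\mathcal T)/16.
\end{equation}

We now need a tree of large value. The following proof combines Talagrand's greedy partitioning \cite{Tal92} with a dynamic program in the style of \cite{DLP12}.

\begin{lemma}\label{lem:dual}
Given rational distances, one can compute in polynomial time a hierarchy $\mathcal P$ and a separated tree $\mathcal T$ with $\cost(\mathcal P)\le265\val(\mathcal T)$. Such a pair also exists for real distances.
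\end{lemma}

\begin{proof}
Assume that $D=1$. Let $r_k=16^{-k}$, and let $K$ be the least integer for which $r_K$ is smaller than every nonzero distance.

\paragraph{Building the tree.}
For every $k\ge1$ and $x\in X$, we build a separated tree $\mathcal T_k(x)$ whose leaves lie within distance $4r_{k-1}$ of $x$. We denote its value by $f_k(x)$. For $k>K$, the tree is the single leaf $x$. For $k=K,\ldots,1$, we proceed as follows.

Scan $X$ in nonincreasing order of $f_{k+2}$. Declare a point to be a \defn{center} if it is at distance more than $r_k$ from all earlier centers. Let $\pi_k(x)$ be the earliest center within distance $r_k$ of $x$. This center is scanned no later than $x$, so
\begin{equation}\label{eq:center}
f_{k+2}(\pi_k(x))\ge f_{k+2}(x).
\end{equation}
Let $y_1,\ldots,y_q$ be the centers within distance $3r_{k-1}$ of $x$, in scanning order, and let $i_k(x)$ be the position of $\pi_k(x)$ in this list.

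For each integer $a\ge0$ with $2^a\le q$, form a candidate tree. Take a complete binary tree of depth $a$, give its internal nodes the label $r_k/2$, and replace its leaves by $\mathcal T_{k+2}(y_1),\ldots,\mathcal T_{k+2}(y_{2^a})$. The leaves of each attached tree lie within $4r_{k+1}=r_k/4$ of its center. Its labels are therefore at most $r_k/2$, and different attached trees are more than $r_k/2$ apart. Thus the candidate is a separated tree. Its leaves lie within $3r_{k-1}+4r_{k+1}\le4r_{k-1}$ of $x$, and its value is $ar_k/2$ plus the average value of the attached trees.

Let $\mathcal T_k(x)$ be a candidate of largest value. Considering $a=\lfloor\log i_k(x)\rfloor$, and using the scanning order and \eqref{eq:center}, we get
\[
f_k(x)\ge\frac{r_k}2\lfloor\log i_k(x)\rfloor+f_{k+2}(x).
\]
Let $\mathcal T$ have the largest value among all of the $\mathcal T_k(x)$ and the tree that consists of two leaves at distance $1$ under a root labeled $1$. Write $V=\val(\mathcal T)\ge1$. Summing the last inequality over $k$ gives
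\begin{equation}\label{eq:labels}
\sum_{k=1}^Kr_k\lfloor\log i_k(x)\rfloor\le2\bigl(f_1(x)+f_2(x)\bigr)\le4V.
\end{equation}

\paragraph{Building the hierarchy.}
For $0\le k\le K$, define the \defn{cluster} of depth $k$ containing $x$ by
\[
C_k(x)=\{y:\pi_\ell(y)=\pi_\ell(x)\text{ for }1\le\ell\le k\}.
\]
We regard clusters of different depths as distinct. They form a tree with root $X$. Clusters of depth $k$ have diameter at most $2r_k$, and those of depth $K$ are singletons.

Number the children of each cluster in the scanning order of their centers. The centers of all children of $C_{k-1}(x)$ lie within $2r_{k-1}+r_k\le3r_{k-1}$ of $x$. Hence the number given to $C_k(x)$ is at most $i_k(x)$.

Give the root mass $1$, and give the $i$th child of a cluster $1/(4i^2)$ times the mass of its parent. Since $\sum_i1/(4i^2)<1/2$, the clusters other than the root have total mass less than $1$. Thus at most $2^j$ clusters, including the root, have mass at least $2^{-j}$. Assign each point to the deepest such cluster that contains it, and let $P_j$ be the resulting partition. These partitions form a hierarchy.

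The point $x$ is assigned to $C_{k-1}(x)$ for at most $\lceil\log(4i_k(x)^2)\rceil\le4+2\lfloor\log i_k(x)\rfloor$ values of $j$. In particular, all cells are singletons after $O(K\log n)$ levels. By \eqref{eq:labels},
\[
\sum_{j\ge0}\diam P_j(x)\le\sum_{k=1}^K2r_{k-1}\bigl(4+2\lfloor\log i_k(x)\rfloor\bigr)\le9+256V\le265V.
\]
The construction takes time polynomial in the input length, since $K$ is polynomially bounded and each tree has at most $n$ leaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $\mathcal P$ and $\mathcal T$ from Lemma \ref{lem:dual}. By \eqref{eq:treebound} and Theorem \ref{thm:upper},
\[
\gamma(X)\le\cost(\mathcal P)\le265\val(\mathcal T)\le4240\,B(X)=O(\gamma(X)).\qedhere
\]
\end{proof}

To finish the section, we evaluate the characterization on some examples. If $X$ contains $s\ge2$ points at pairwise distance at least $r$, then
\begin{equation}\label{eq:packing}
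r\lceil\log s\rceil\le\gamma(X)\le D\lceil\log n\rceil.
\end{equation}
For the lower bound, two of the $s$ points must share a cell at level $\lceil\log s\rceil-1$, and hence at all earlier levels. For the upper bound, use singletons from level $\lceil\log n\rceil$ onward.

\begin{corollary}\label{cor:examples}
Let $m$ be a positive integer.
\begin{enumerate}
\item If every subset of $X$ can be split into at most $2^m$ parts of at most half its diameter, then $B(X)=O(mD)$. The same bound holds for every finite subset of an $m$-dimensional normed space.
\item If $X=\{0,1\}^m$ with the Hamming or the Euclidean distance, then $B(X)=\Theta(mD)$.
\item If $X=\{0,1\}^m$, and strings that first differ in position $i$ are at distance $1/i$, then $B(X)=\Theta(\log(m+1))$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, split every cell once in every $m$ levels, which gives $\gamma(X)\le2mD$. In an $m$-dimensional normed space, the usual volume argument splits any set into at most $9^m\le2^{4m}$ parts of at most half its diameter.

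For the second part, apply \eqref{eq:packing} to a code with $2^{\Omega(m)}$ words at pairwise Hamming distance at least $m/4$.

For the third part, the partitions by prefixes form a hierarchy of cost $\sum_{i=1}^m1/i$. The prefix tree, with label $1/(j+1)$ at depth $j$, is a separated tree whose value is the same sum.
\end{proof}

In the third example, any $s$ points at pairwise distance at least $r$ satisfy $r\log s\le1$. The lower bound from a single scale is therefore only a constant, although the optimal backlog is $\Theta(\log\log n)$.

\section{Bounded Growth Rates}\label{sec:caps}

Suppose now that each bamboo $x$ has a \defn{cap} $c_x\in[0,1]$, known to the gardener, which its growth rate may never exceed. The total rate is still at most $1$. Fixed rates are covered by $\sum_xc_x=1$, and the unrestricted game has $\sum_xc_x=n$.

\begin{theorem}\label{thm:caps}
Let $\Lambda\ge2$. For any caps with $\sum_xc_x\le\Lambda$, \RC{} with suitable weights achieves backlog $O(\Gamma(\Lambda))$. On every metric space, there are such caps for which every gardener can be forced to backlog $\Omega(\Gamma(\Lambda))$.
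\end{theorem}

We first relate $\Gamma$ to the early levels of a hierarchy. Note that $\Gamma(s)\ge D$ for all $s\ge2$.

\begin{lemma}\label{lem:truncate}
For every $s\ge2$, one can compute in polynomial time a hierarchy $\mathcal P$ such that
\[
\cost_K(\mathcal P)=O\bigl((1+K/\log s)\,\Gamma(s)\bigr)\qquad\text{for all }K\ge0.
\]
Moreover, $\Gamma(s')=O\bigl(\Gamma(s)\log s'/\log s\bigr)$ for all $s'\ge s$.
\end{lemma}

\begin{proof}
Let $k=\lfloor\log s\rfloor$. Build a set $S$ of $\min(n,2^k)$ points by starting with two points at distance $D$, and repeatedly adding a point farthest from those already chosen. Let $r=\max_xd(x,S)$. The points of $S$ are at pairwise distance at least $r$. Either $r=0$ or $|S|=2^k$, so \eqref{eq:packing} gives $rk\le\gamma(S)$.

Take a hierarchy on $S$ of cost $O(\gamma(S))$, using Theorem \ref{thm:lower}. Extend it to $X$ by placing each point with a fixed nearest point of $S$. Each diameter increases by at most $2r$, so
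\[
\cost_k(\mathcal P)\le O(\gamma(S))+2r(k+1)=O(\Gamma(s)).
\]
Since $\diam P_j(x)$ is nonincreasing in $j$, we have $\cost_K(\mathcal P)\le\max\bigl(1,\frac{K+1}{k+1}\bigr)\cost_k(\mathcal P)$. This proves the first assertion.

For the second, apply the first to any subspace with at most $s'$ points, and switch to singletons at level $\lceil\log s'\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:caps}]
For the lower bound, choose a set $S$ attaining $\Gamma(\Lambda)$. Give its points cap $1$ and all other points cap $0$, and apply Theorem \ref{thm:lower} to $S$.

For the upper bound, assume that $D=1$. Let $k=\lceil\log\Lambda\rceil$, and take $\mathcal P$ from Lemma \ref{lem:truncate} with $s=\Lambda$. The idea is to shift the weights of slow bamboo to later levels. Let $a(x)=\lfloor\log(1/c_x)\rfloor$, or $a(x)=0$ if $c_x=0$. Set
\[
b(x)=a(x)+k+1,
\qquad
\delta_j(x)=
\begin{cases}
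1&\text{if }j<a(x),\\
\varepsilon_{j-a(x)}(x)&\text{if }a(x)\le j\le b(x).
\end{cases}
\]
These weights satisfy \eqref{eq:weights}, because $P_j$ refines $P_{j-a(x)}$.

A bamboo of positive height with last level $j$ has $c_x>2^{-a(x)-1}=2^{k-j}$. The caps sum to at most $2^k$, so there are at most $2^j$ such bamboo, and \eqref{eq:few} holds. We also have $\delta_{a(x)}(x)=1$ and $2^{a(x)}c_x\le1$. By \eqref{eq:height} and \eqref{eq:eps}, the height of $x$ never exceeds
\[
\theta_{a(x)}(x)+56\le20\cost_{k+1}(\mathcal P)+56=O(\Gamma(\Lambda)).\qedhere
\]
\end{proof}

\section{Randomized Reduce-Crowd}\label{sec:random}

Finally, we remove the caps and consider an \defn{oblivious} filler. Such a filler fixes the entire growth pattern in advance, without revealing it to the gardener.

When all distances are equal, randomization is known to lower the backlog to $O(\log\log n)$ in games of polynomial length \cite{DR91}; see also \cite{BFK19}. We use two ideas from that line of work. Random thresholds keep the number of relevant bamboo small, and an oblivious filler can imitate an adaptive one by guessing. Combined with the previous sections, these ideas give a tight bound on every metric.

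\begin{theorem}\label{thm:random}
Let $T\ge4$, and let the game last for time $TD$. There is a randomized gardener whose backlog, against every oblivious filler, is $O(\Gamma(\log T))$ with probability at least $1-1/T$. Against every randomized gardener, some oblivious filler achieves backlog $\Omega(\Gamma(\log T))$ with probability at least $1-e^{-\sqrt T}$.
\end{theorem}

\begin{proof}
Assume that $D=1$.

\paragraph{The upper bound.}
For each $x$, choose $u_x$ independently and uniformly from $[0,4)$. Call the numbers $u_x,u_x+4,u_x+8,\ldots$ the \defn{marks} of $x$. Let $G_x$ be the total growth that $x$ has received since time $0$. Let $m_x$ be the least mark that is at least the value of $G_x$ at the most recent cut of $x$; before the first cut, let $m_x=u_x$. The \defn{virtual height} of $x$ is $\max(0,G_x-m_x)$.

Virtual heights start at $0$, grow no faster than real heights, and are reset by cuts. Each real height is at most the virtual height plus $4$. The gardener runs \RC{} on the virtual heights. She uses the hierarchy of Lemma \ref{lem:truncate} for $s=\log T$, the common last level $k=\lceil\log\log T\rceil+2$, and the weights $\delta_j(x)=\varepsilon_j(x)$ for $j\le k$.

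Let $Q_t$ be the number of bamboo of positive virtual height at the start of round $t$. Let $Z_t$ be the number of marks passed during round $t$, where we count the marks in $[g,g')$ when $G_x$ rises from $g$ to $g'$. If $Q_t>0$, then the algorithm cuts at least one of the $Q_t$ bamboo. Hence
\[
Q_{t+1}\le\max(0,Q_t-1)+Z_t.
\]
Suppose that $Q_t>2^k$. Going back to the last round that started with $Q=0$, we find an $\ell\ge1$ for which
\[
Z:=Z_{t-\ell}+\cdots+Z_{t-1}\ge\ell+2^k.
\]

Fix $t$ and $\ell$. The growth in these $\ell$ rounds is fixed in advance and totals at most $2\ell$, so $\mathbb E[Z]\le\ell/2$. The bamboo contribute to $Z$ independently, and each contribution is a fixed nonnegative integer plus a Bernoulli variable. Therefore $\mathbb E[2^Z]\le e^{\mathbb E[Z]}\le e^{\ell/2}$. We apply Markov's inequality, and take a union bound over $\ell$ and over the at most $T$ rounds. The probability that some $Q_t$ exceeds $2^k$ is at most
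\[
T\cdot2^{-2^k}\sum_{\ell\ge1}\Bigl(\frac{\sqrt e}2\Bigr)^{\ell}\le5T^{-3}\le\frac1T.
\]
Outside this event, \eqref{eq:few} holds for the virtual heights. By \eqref{eq:height} and \eqref{eq:eps}, the real backlog is then at most $4+20\cost_k(\mathcal P)+56=O(\Gamma(\log T))$.

\paragraph{The lower bound.}
The filler spends the first unit of time forcing backlog $1/2$ on two bamboo at distance $1$, which requires no adaptivity. If $T<256$, then $\Gamma(\log T)\le3$ by \eqref{eq:packing}, and we are done.

Otherwise, let $s=\lfloor(\log T)^{1/3}\rfloor\ge2$. Then $s^{s+1}\le2^{s^2}\le\sqrt T$. By Lemmas \ref{lem:dual} and \ref{lem:truncate}, there is a separated tree $\mathcal T$ with at most $s$ leaves and
\[
\val(\mathcal T)\ge\Gamma(s)/265=\Omega(\Gamma(\log T)).
\]
The filler makes $\lceil T/s\rceil$ independent attempts at the \textbf{Tournament Strategy} on $\mathcal T$. In each attempt, he chooses every $x_v$ uniformly at random from the leaves below $v$. An attempt lasts for time less than $s/4$, so all of the attempts end by time $T$.

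Condition on the gardener's random choices and on the earlier attempts. The adaptive strategy would now make a definite sequence of fewer than $s$ selections. The filler guesses this sequence with probability at least $s^{-s}$, in which case Lemma \ref{lem:tournament} applies. The probability that every attempt fails is at most $\exp(-T/s^{s+1})\le e^{-\sqrt T}$. If some attempt succeeds, then the backlog is at least
\[
\max\Bigl(\frac12,\ \frac{\val(\mathcal T)}8-\frac12\Bigr)\ge\frac{\val(\mathcal T)}{16}.
\]
By averaging over the filler's guesses, some fixed growth pattern achieves this backlog with the claimed probability.
\end{proof}

\end{document}
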